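\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{hyperref}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\hgt}{ht}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title[Complexity of ultimate periodicity]{The complexity of the ultimate periodicity problem for numeration systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the complexity of deciding whether a set of integers, given by a finite automaton, is ultimately periodic. For linear numeration systems with a regular numeration language, we give a polynomial-time algorithm. It needs no further assumption, and the system may be part of the input. For abstract numeration systems, the problem is polynomial for each fixed system and coNP-complete when the system is part of the input. Ultimate periodicity of morphic words is coNP-complete as well. All the upper bounds rest on a singly exponential bound on the period.
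\end{abstract}

\maketitle

\section{Introduction}

We start with the two kinds of numeration systems studied in this paper.

\begin{definition}
Let $U=(U_i)_{i\ge0}$ be an increasing sequence of integers with $U_0=1$ and with $U_{i+1}/U_i$ bounded. The \emph{value} of a word $w=w_{n-1}\cdots w_0$ of non-negative digits is $\val(w)=\sum_i w_iU_i$. The word is \emph{greedy} if, for each $t\le n$, its suffix of length $t$ has value less than $U_t$. Each $j\in\N$ is the value of exactly one greedy word without leading zeroes, written $\rep(j)$. If the \emph{numeration language} $\rep(\N)$ is regular, then $U$ satisfies a linear recurrence \cite{Sha}. Here, a \emph{linear numeration system} always means such a sequence $U$ with $\rep(\N)$ regular.
\end{definition}

\begin{definition}[\cite{LR}]
An \emph{abstract numeration system} is an infinite regular language $L$ over a totally ordered alphabet. Its words are listed by length, then lexicographically, as $\rep(0),\rep(1),\ldots$
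\end{definition}

Every linear numeration system is an abstract one. A set $X\subseteq\N$ is \emph{ultimately periodic} if its characteristic sequence is.

\begin{problem}\label{pb}
Given deterministic finite automata (DFAs) for a numeration language $L$ and for a subset $\rep(X)$ of $L$, decide whether $X$ is ultimately periodic.
\end{problem}

The characteristic sequence of such a set is a morphic word \cite{RM}. This leads to the HD0L ultimate periodicity problem.

\begin{problem}\label{pb2}
Given morphisms $\sigma\colon A^*\to A^*$ and $\tau\colon A^*\to B^*$, and a letter $a$ such that $\sigma(a)$ begins with $a$ and $\tau(\sigma^\omega(a))$ is infinite, decide whether this word is ultimately periodic.
\end{problem}

\medskip
\textbf{What is known.} Honkala \cite{Hon} solved Problem~\ref{pb} for integer bases, and polynomial algorithms for them came later \cite{Leroux,MS,BMMR}. Pisot systems can be treated by first-order logic \cite{BH}. Bell, Charlier, Fraenkel and Rigo \cite{BCFR} handled a class of systems defined by the behaviour of $U$ modulo integers. Charlier, Massuir, Rigo and Rowland \cite{CMRR} assume that the differences $U_{i+1}-U_i$ are unbounded and eventually non-decreasing. They obtain a decision procedure when the coefficients of the recurrence are coprime. When they are not, the procedure needs an extra hypothesis related to the $p$-adic valuations of the $U_i$.

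Problem~\ref{pb2} was solved for purely morphic words in \cite{HL,Pan86}, and in general by Durand \cite{Dur} and Mitrofanov \cite{Mit}. So Problem~\ref{pb} is decidable in all cases, and what remains is its complexity. Durand gives no bound and observes that the complexity of his method is high. It is pointed out in \cite{BMMR} that no efficient procedure was known beyond integer bases. We know of no later upper bound, and of no hardness result.

\medskip
\textbf{Our contribution.} The first theorem removes the extra hypotheses of \cite{BCFR,CMRR} and replaces decidability by polynomial time.

\begin{theorem}\label{thm:A}
For linear numeration systems, Problem~\ref{pb} is decidable in time polynomial in the total size of the two automata.
\end{theorem}

\begin{example}
Theorem~\ref{thm:A} covers the two running examples of \cite{CMRR}, given by $U_{i+3}=12U_{i+2}+6U_{i+1}+12U_i$ and $U_{i+4}=2U_{i+3}+2U_{i+2}+2U_i$. There, the procedure is applied to the first one under a conjecture on the digits of a $2$-adic number, and the analysis of the second one is left incomplete.
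\end{example}

One may hope that Theorem~\ref{thm:A} extends to all abstract systems. Unless $\mathrm{P}=\mathrm{NP}$, it does so only one system at a time.

\begin{theorem}\label{thm:B}
For each fixed abstract numeration system, Problem~\ref{pb} is decidable in polynomial time. When the system is part of the input, the problem is coNP-complete. It is already coNP-hard for binary languages in which the number of words of length $n$ grows linearly with $n$.
\end{theorem}

\begin{theorem}\label{thm:C}
Problem~\ref{pb2} is coNP-complete. It is decidable in polynomial time if $\sigma$ is non-erasing and $\tau$ is letter-to-letter, and also if $\sigma$ is arbitrary and $\tau$ is the identity.
\end{theorem}

As in Honkala's scheme, we first bound the period and the preperiod. Instead of trying all admissible values, we then compute a single candidate in compressed form and check it.

Section~\ref{sec2} fixes a common framework, and Section~\ref{sec3} gathers elementary tools. In Section~\ref{sec4}, we bound the period and construct the candidate. Section~\ref{sec5} contains the polynomial algorithms, and Section~\ref{sec6} the proof of coNP-completeness. We finish with a few remarks, including a consequence for word equations.

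\section{Our setting}\label{sec2}

A \emph{presentation} is an instance $(\sigma,\tau,a)$ of Problem~\ref{pb2}. We write $\sigma(a)=au$ and
\[
\theta_n=\tau\circ\sigma^n,\qquad \ell_n(v)=|\theta_n(v)|,\qquad x=\tau(\sigma^\omega(a))=\tau(a)\,\theta_0(u)\,\theta_1(u)\cdots.
\]
After replacing $a$ by a fresh copy and deleting useless letters, we may assume that every letter occurs in $\sigma^\omega(a)$, and that $a$ occurs in the images of $\sigma$ only as the first letter of $\sigma(a)$. We fix $k\ge2$ bounding $\#A$ and all the lengths $|\sigma(c)|$ and $|\tau(c)|$. Thus $\ell_n(c)\le k^{n+1}$. We put $U_n=\ell_n(a)$. Positions start at $0$, and $x[i,j)=x_i\cdots x_{j-1}$.

An instance of Problem~\ref{pb} gives a presentation of polynomial size, as in \cite{RM}. Take the complete product of the two DFAs, with initial state $q_0$ and digits $d_1<\cdots<d_m$. For each state $q$, let $\sigma(q)=(q\cdot d_1)\cdots(q\cdot d_m)$. Let $\tau(q)$ be $1$, $0$ or the empty word $\varepsilon$, according as the words leading to $q$ lie in $\rep(X)$, in $L\setminus\rep(X)$ or outside $L$. Add a letter $a$ with $\sigma(a)=a\,\sigma(q_0)$ and $\tau(a)=\tau(q_0)$. Then $x$ is the characteristic sequence of $X$, and $U_n$ is the number of words of $L$ of length at most $n$. For a linear numeration system, the two meanings of $U_n$ therefore agree.

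The \emph{graph} of the presentation has vertex set $A$. For each factorization $\sigma(c)=vc'v'$ with $c'\in A$, it has an edge from $c$ to $c'$ labelled $v$. A letter is \emph{cyclic} if it lies on a closed path; closed paths are always non-empty. For a path $\pi$ with labels $v_1,\ldots,v_n$ and for $h\ge0$, let
\[
\pos_h(\pi)=\sum_{i=1}^n\ell_{h+n-i}(v_i),\quad\text{so that}\quad \pos_h(\pi\pi')=\pos_{h+|\pi'|}(\pi)+\pos_h(\pi').
\]
If $\pi$ goes from $c$ to $c'$, then the \emph{block} $\theta_h(c')$ occurs in $\theta_{h+n}(c)$ at position $\pos_h(\pi)$. The blocks of all paths of length $n$ from $c$ tile $\theta_{h+n}(c)$.

A path is \emph{proper} if it is non-empty, starts at $a$ and avoids the loop at $a$. The blocks of the proper paths of length $n$ tile $x[U_{h+n-1},U_{h+n})$. For each $c\ne a$, we fix a shortest proper path $\alpha_c$ ending at $c$. Its length is less than $k$.

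\section{Some elementary lemmas}\label{sec3}

\begin{lemma}\label{lem:rec}
Let $d\ge1$, and let $(f_n)_{n\ge0}$ be an integer combination of sequences of the form $(\ell_{dn+i}(c))_{n\ge0}$.
\begin{enumerate}
\item If $k$ consecutive terms of $f$ are zero (resp.\ divisible by $p$), so are all later terms. If $f$ is eventually zero, then $f_n=0$ for $n\ge k$.
\item For each $p\ge1$, there is a positive integer $T\le p^k$ such that $\ell_{n+T}(c)\equiv\ell_n(c)\pmod p$ for all $c\in A$ and all $n\ge k\log_2p$.
\item Take $p$ and $T$ as in \textup{(2)}. If $\alpha\gamma\beta$ is a path, $\gamma$ is closed and $h+|\beta|\ge k\log_2p$, then $\pos_h(\alpha\gamma^{pT}\beta)\equiv\pos_h(\alpha\beta)\pmod p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vectors $\ell_n=(\ell_n(c))_{c\in A}$ satisfy $\ell_{n+1}=M\ell_n$ for an integer matrix $M$. So (1) follows from the Cayley--Hamilton theorem applied to $M^d$.

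The subgroups $M^n(\Z/p\Z)^A$ decrease until they become stationary, and each strict step at least halves the size. The matrix $M$ permutes the limit subgroup. This gives (2).

For (3), the contribution of $\alpha$ is unchanged modulo $p$, by (2). The copies of $\gamma$ contribute $\sum_{i<pT}\pos_{h+|\beta|+i|\gamma|}(\gamma)$. Modulo $p$, the terms of this sum have period $T$, so it vanishes.
\end{proof}

A word $v\in A^*$ is \emph{bounded} if the sequence $(\ell_n(v))_{n\ge0}$ is bounded. This holds exactly when all its letters are bounded. Letters reachable from a bounded letter are bounded. We put $D=k!$.

\begin{lemma}\label{lem:bdd}
The bounded letters can be computed in polynomial time. If $c$ is bounded, there are bounded letters $c_1,\ldots,c_r$ with $r\le k^k$, and integers $0\le h_i<k$, such that
\[
\theta_n(c)=\theta_{n-h_1}(c_1)\cdots\theta_{n-h_r}(c_r)\qquad(n\ge k)
\]
and each sequence $(\theta_n(c_i))_{n\ge k}$ has a period at most $k$. In particular, $\theta_{n+D}(c)=\theta_n(c)$ and $\ell_n(c)\le k^{3k}$ for $n\ge2k$.
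\end{lemma}

\begin{proof}
Let $c$ be cyclic, say $\sigma^d(c)=vcv'$ with $1\le d\le k$. Then $\ell_{n+d}(c)-\ell_n(c)=\ell_n(vv')\ge0$. By Lemma~\ref{lem:rec}, $c$ is bounded if and only if this difference is zero for $k\le n<2k$. In that case $\theta_{n+d}(c)=\theta_n(c)$ for all $n\ge k$.

For an arbitrary $c$, repeatedly replace the non-cyclic letters by their images under $\sigma$. A path through non-cyclic letters repeats no vertex, so this stops within $k$ rounds. It yields the displayed factorization with cyclic letters $c_i$. Hence $c$ is bounded if and only if every cyclic letter reachable from it is bounded.
\end{proof}

If $u$ is bounded, then $x$ is ultimately periodic by Lemma~\ref{lem:bdd}, with a period at most $Dk^{3k+1}$. \emph{From now on, we assume that $u$ is unbounded.} For a linear system, this means that the differences $U_{n+1}-U_n=\ell_n(u)$ are unbounded.

For an unbounded letter $c$, let $\lambda(c)$ and $\rho(c)$ be the leftmost and the rightmost unbounded letters of $\sigma(c)$. Define bounded words $s_n(c)$ and $t_n(c)$ by
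\[
\sigma^n(c)=s_n(c)\,\lambda^n(c)\cdots=\cdots\rho^n(c)\,t_n(c).
\]
Then
\begin{equation}\label{eq:tn}
t_n(c)=t_1(\rho^{n-1}(c))\;\sigma\bigl(t_1(\rho^{n-2}(c))\bigr)\cdots\sigma^{n-1}(t_1(c)),
\end{equation}
and a symmetric formula holds for $s_n(c)$.

\begin{definition}
A \emph{gap} is a word $cvc'$ in which $c,c'$ are unbounded letters and $v$ is a bounded word. Its $n$th \emph{descendant}, for $n\ge0$, is the gap
\[
\rho^n(c)\;t_n(c)\,\sigma^n(v)\,s_n(c')\;\lambda^n(c').
\]
A \emph{seed} is a gap occurring in the image of a letter under $\sigma$.
\end{definition}

There are at most $k^2$ seeds. By induction on $j$, every gap occurring in a word $\sigma^j(c)$ is a descendant of a seed.

We use the following classical facts about periods.
\begin{itemize}
\item[(F1)] A word of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$ \cite{FW}. Two sequences with periods at most $k$ that agree on $2k$ consecutive terms are therefore equal.
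\item[(F2)] Let $\xi\in B^\Z$ have least period $p$. All the occurrences in $\xi$ of a word of length at least $p$ are congruent modulo $p$. In particular, if every power of a word $v$ occurs in $\xi$, then $p$ divides $|v|$.
\end{itemize}

A \emph{straight-line program} is a context-free grammar generating exactly one word. The word $\theta_n(c)$ has one of size polynomial in $k$ and $n$. For words given in this form, one can extract factors, form powers with binary exponents, test equality and compute the least period, all in polynomial time \cite{Lif,Loh}. Consequently, if a period word of $\xi$ and a word $v$ are given in this form, one can test in polynomial time whether $v$ occurs in $\xi$ at a position given in binary.

\section{Size of the period}\label{sec4}

\subsection{Primitive morphisms}

Let $\hgt$ denote the absolute logarithmic Weil height \cite[Chap.~1]{BG}. It satisfies $\hgt(\mu\nu)\le\hgt(\mu)+\hgt(\nu)$ and $\hgt(\mu^n)=|n|\hgt(\mu)$. For a non-zero $R\in\Z[Y]$, we have $\hgt(R(\mu))\le\log\|R\|_1+\deg(R)\hgt(\mu)$. We need a weak form of Dobrowolski's theorem \cite{Dob,Vou}: there is an explicit $c_0>0$ such that
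\begin{equation}\label{eq:dob}
\hgt(\mu)\ge c_0/d^2
\end{equation}
for every non-zero algebraic number $\mu$ of degree at most $d$ that is not a root of unity.

Case~1 of the next proof was suggested by the degree bounds for rational solutions of Mahler equations \cite{BC}.

\begin{prop}\label{prop:prim}
Let $\varphi$ be a primitive morphism on $\kappa$ letters, with an infinite fixed point $y=\varphi^\omega(b)$. Let $\eta$ be a morphism such that $\eta(y)=w^\omega$, where $w$ is a primitive word of length $p$. If the images of letters under $\varphi$ and $\eta$ have length at most $m$, then $\log p\le(\kappa+\log_2 m)^{O(1)}$.
\end{prop}

\begin{proof}
Put $\eta_j=\eta\circ\varphi^j$ and $L_j(g)=|\eta_j(g)|$, and extend both maps to homomorphisms on the free group. We have $\eta_j(y)=w^\omega$ for all $j$. Let $\Lambda>1$ be the Perron eigenvalue of $\varphi$. For each letter $c$, the ratio $L_j(c)/\Lambda^j$ has a positive limit.

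Call $c_0\cdots c_{n-1}$ a \emph{loop} if $n\ge1$ and, with $c_n=b$, we have $c_0=b$ and each $c_ic_{i+1}$ is a factor of $y$. The morphism $\varphi$ maps loops to loops. Hence it maps into itself the subgroup $\Gamma$ of the free group that they generate.

The graph whose edges are the factors of length $2$ of $y$ is strongly connected. Let $v_c$ and $v'_c$ list the vertices of shortest walks from $b$ to $c$ and from $c$ to $b$, the last vertex being omitted. Every loop is a product of elements
\[
v_c\,c\,v_{c'}^{-1}=(v_c\,c\,v'_{c'})(v_{c'}v'_{c'})^{-1},
\]
where $cc'$ is an edge. So $\Gamma$ is generated by at most $r=2\kappa^2$ loops of length at most $2\kappa$. We call them the \emph{generators}.

Let $j_0$ be the least integer such that $L_{j_0}(c)\ge p$ for all letters $c$. Then $p\le m^{j_0+1}$, so we may assume that $j_0>\kappa^2$. Let $j\ge j_0$. By (F2), each $\eta_j(c)$ occurs in $w^\omega$ in a single class of positions modulo $p$. The class of $b$ is $0$. If $cc'$ is an edge, the class of $c'$ is that of $c$ plus $L_j(c)$. Therefore
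\begin{equation}\label{eq:loops}
\eta_j(g)\in w^+\qquad\text{for every loop $g$ and every } j\ge j_0.
\end{equation}
Some letter $c$ has $L_{j_0-1}(c)<p$, and $\varphi^{\kappa^2}(c)$ contains all the letters by Wielandt's bound. Hence $L_{j_0-1-\kappa^2}(c')<p$ for all letters $c'$, and every generator $g$ satisfies
\begin{equation}\label{eq:small}
L_{j_0+i}(g)\le2\kappa\,m^{\kappa^2+1+i}\,p\qquad(i\ge0).
\end{equation}

\emph{Case 1: for every generator $g$, the sequence $(L_{\kappa+j}(g))_{j\ge0}$ is geometric.} Its ratio must be $\Lambda$. So $\Lambda$ is rational, and $L_{\kappa+j}=\Lambda^jL_\kappa$ on $\Gamma$. Let $\mathbb K=\Q(z^{1/n}:n\ge1)$, and let $\iota$ be the automorphism of $\mathbb K$ given by $z^q\mapsto z^{q/\Lambda}$ for $q\in\Q$.

Identify the letters of the output alphabet with distinct integers, and put $F(v)=\sum_iv_iz^i$ for a word $v=v_0v_1\cdots$. The map $F$ extends to the free group by the rule $F(gg')=F(g)+z^{|g|}F(g')$, where $|\cdot|$ is the exponent sum.

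Let $V$ be the $\mathbb K$-vector space of the maps $f\colon\Gamma\to\mathbb K$ such that
\[
f(gg')=f(g)+z^{L_\kappa(g)}f(g').
\]
Such a map is determined by its values on the generators, so $\dim V\le r$. Let $V_0$ be the subspace spanned by $g\mapsto1-z^{L_\kappa(g)}$. Since $L_\kappa\circ\varphi=\Lambda L_\kappa$ on $\Gamma$, the formula $\Phi(f)=\iota\circ f\circ\varphi$ defines an $\iota$-semilinear map $V\to V$, and $\Phi(V_0)\subseteq V_0$. The subspaces $V_j=\Phi^{-j}(V_0)$ increase and satisfy $V_{j+1}=\Phi^{-1}(V_j)$. Hence they are all contained in $V_r$.

The map $f_0=F\circ\eta_\kappa$ lies in $V$, and $\Phi^j(f_0)=\iota^j\circ F\circ\eta_{\kappa+j}$. We have $F(w^n)=(1-z^{np})F(w)/(1-z^p)$ for $n\in\Z$. So \eqref{eq:loops} shows that $\Phi^j(f_0)\in V_0$ for large $j$. Therefore $\Phi^r(f_0)\in V_0$.

This means that $F(v)/(1-z^{|v|})$ is the same for all the words $v=\eta_{\kappa+r}(g)$ with $g$ a loop. That fraction is the generating series of $v^\omega$. Taking the loop $\varphi^{j_0}(g)$ and using \eqref{eq:loops}, we see that the common value of $v^\omega$ is $w^\omega$. Taking for $g$ a generator, we get $p\le|v|\le2\kappa m^{\kappa+r+1}$.

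\emph{Case 2: for some generator $g$, the sequence $e_j=L_{\kappa+j}(g)$ is not geometric.} Let $\chi\in\Z[X]$ be the minimal polynomial of this linear recurrence sequence. It is monic, it divides the characteristic polynomial of $\varphi$, and $\chi(0)\ne0$. It has $\Lambda$ as a simple root, and it has degree at least $2$. So it has another root $\mu$, with $0<|\mu|<\Lambda$. All its roots have modulus at most $m$. Write
\[
\frac{\chi(X)-\chi(Y)}{X-Y}=\sum_{i<\kappa}\chi_i(Y)X^i,\qquad R_j(Y)=\sum_{i<\kappa}\chi_i(Y)\,e_{j+i}\in\Z[Y].
\]
If $\chi(\nu)=0$, then $R_{j+1}(\nu)=\nu R_j(\nu)$. Moreover $R_0(\nu)\ne0$, since otherwise $\chi(X)/(X-\nu)$ would annihilate the sequence.

Put $J=j_0-\kappa$. By \eqref{eq:loops}, the polynomial $R=R_J/p$ has integer coefficients. By \eqref{eq:small}, $\log\|R\|_1$ is polynomially bounded in $\kappa+\log_2 m$, and clearly so is $\log\|R_0\|_1$. Now
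\[
\Bigl(\frac\mu\Lambda\Bigr)^J=\frac{R(\mu)\,R_0(\Lambda)}{R(\Lambda)\,R_0(\mu)}.
\]
As $\hgt(\mu)$ and $\hgt(\Lambda)$ are at most $\log m$, the height of the right-hand side is polynomially bounded. The number $\mu/\Lambda$ has degree at most $\kappa^2$ and is not a root of unity. By \eqref{eq:dob}, $J$ is polynomially bounded. We conclude with $p\le m^{j_0+1}$.
\end{proof}

\subsection{Arbitrary morphisms}

The reduction to the primitive case is a quantitative form of a dichotomy of Pansiot \cite{Pan84}, which is also used in \cite{Dur,Mit}.

\begin{theorem}\label{thm:period}
There is an effective absolute constant $\mathsf c\in\N$ such that, if $x$ is ultimately periodic, then its least eventual period is at most $2^{k^{\mathsf c}}$.
\end{theorem}

\begin{proof}
Let $p$ be this period, and let $\xi\in B^\Z$ be the periodic word that eventually agrees with $x$. We may assume that $p>K:=3Dk^{3k+2}$.

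Choose a strongly connected component $C\ne\{a\}$ of unbounded letters from which no other unbounded letter is reachable. Each $\sigma(c)$ with $c\in C$ contains a letter of $C$, so the letters of $C$ are cyclic. If $c\in C$ lies on a closed path of length $d$, then $\theta_n(c)$ is a factor of $\theta_{n+jd}(c)$, which occurs in $x$ at a position at least $U_{n+jd}$. Hence $\theta_n(c)$ is a factor of $\xi$ for all $c\in C$ and $n\ge0$.

\emph{Step 1: gaps are short.} Let $c\in C$ be periodic under $\rho$, and let $n\ge2k$. Put $t=t_D(c)$. Since $\rho^D(c)=c$, we have $t_{jD}(c)=t\,\sigma^D(t)\cdots\sigma^{(j-1)D}(t)$. By Lemma~\ref{lem:bdd}, every power of $\theta_{n+1}(t)$ is thus a factor of $\xi$. By \eqref{eq:tn}, $\ell_{n+1}(t)\le Dk^{3k+1}<p$. So $\theta_{n+1}(t)$ is empty, by (F2). It ends with $\theta_{n+D}(t_1(c))=\theta_n(t_1(c))$, which is therefore empty too. Symmetrically, $\theta_n(s_1(c))=\varepsilon$ if $c\in C$ is periodic under $\lambda$.

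For any $c\in C$ and $i\ge k$, the letter $\rho^i(c)$ is periodic under $\rho$. So \eqref{eq:tn} gives $\ell_n(t_j(c))\le k^{3k+2}$ for all $j$, and the same holds for $s_j(c)$. It follows that
\begin{equation}\label{eq:gap}
\ell_n(v)\le K<p\qquad(n\ge2k)
\end{equation}
for every gap $cvc'$ occurring in the image of a letter of $C$ under a power of $\sigma$.

Suppose that each $\sigma(c)$ with $c\in C$ contains only one letter of $C$. Then $\lambda=\rho$ permutes $C$, and $\theta_{n+1}(c)=\theta_n(\rho(c))$ for $n\ge2k$. This is impossible, because the letters of $C$ are unbounded.

\emph{Step 2: a primitive presentation of $\xi$.} Let $\bar\sigma\colon C^*\to C^*$ be obtained from $\sigma$ by erasing the letters outside $C$. It is irreducible, and $|\bar\sigma^n(c)|\to\infty$ for all $c\in C$ by the previous paragraph. Choose $b\in C$ and $1\le d\le k$ with $\lambda^d(b)=b$. Let $\psi$ be the restriction of $\bar\sigma^d$ to the set $C_0$ of letters occurring in the words $\bar\sigma^{dj}(b)$. It is irreducible and $\psi(b)$ begins with $b$. So it is primitive and has the fixed point $\psi^\omega(b)$. By Lemma~\ref{lem:rec}, we can pick $e$ with $2k\le e<3k$ and $\ell_e(b)>0$. Then $\ell_{e+jD}(c)\to\infty$ for all $c\in C_0$.

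Let $cvc'$ and $cv'c'$ be two gaps with the same end letters, both occurring in words $\sigma^{dj}(b)$. Take $n=e+jD$ so large that $\ell_n(c),\ell_n(c')\ge p$. The images of both gaps under $\theta_n$ are factors of $\xi$. By (F2), $\theta_n(v)$ and $\theta_n(v')$ occur in $\xi$ at congruent positions and have congruent lengths. By \eqref{eq:gap}, they are equal. Lemma~\ref{lem:bdd} then gives $\theta_e(v)=\theta_e(v')$.

We may thus define $\eta(cc')=\theta_e(cv)$ on the set of factors of length $2$ of $\psi^\omega(b)$, viewed as an alphabet. The sequence $y$ of consecutive factors of length $2$ of $\psi^\omega(b)$ is a fixed point of the $2$-block morphism $\varphi$ of $\psi$, and $\varphi$ is primitive \cite[Chap.~5]{Que}. It has at most $k^2$ letters, and its images have length at most $k^k$. The images of $\eta$ have length at most $2K$.

The word $\eta(y)$ is infinite, since $\ell_e(b)>0$. Each of its prefixes is a factor of some $\theta_{e+dj}(b)$, hence of $\xi$. So $\eta(y)=w^\omega$ with $w$ primitive of length $p$, and Proposition~\ref{prop:prim} applies.
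\end{proof}

\subsection{The candidate}

For the rest of the paper, we put
\[
P=2^{k^{\mathsf c}},\qquad N=5k^{\mathsf c+2},\qquad H=N+6k.
\]
Part (1) below is the pumping argument of \cite{Hon,BCFR}.

\begin{lemma}\label{lem:pre}
Suppose that $x$ eventually agrees with a word $\xi\in B^\Z$ of least period $p$.
\begin{enumerate}
\item We have $x_j=\xi_j$ for all $j\ge U_N$.
\item Let $c\in A$, $h\ge N$ and $d\ge1$ be such that $\ell_{h+jd}(c)\to\infty$ as $j\to\infty$. Then $\pos_h(\pi)$ is the same modulo $p$ for all proper paths $\pi$ ending at $c$.
\item We have $p\le U_{n+3k}-U_n$ for all $n\ge N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $p\le P$, we have $N-k\ge k\log_2p$. Let $T$ be given by Lemma~\ref{lem:rec}.

(1) The position $j$ lies in the block $\theta_{N-k}(c)$ of a proper path of length greater than $k$. This path contains a closed path $\gamma$. Inserting copies of $\gamma^{pT}$ gives occurrences of the same block, arbitrarily far in $x$, at congruent positions.

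(2) Replacing $h$ by $h+jdT$ does not change the positions modulo $p$. For large $j$, the blocks have length at least $p$, and we apply (1) and (F2).

(3) By the proof of Lemma~\ref{lem:bdd}, there is an unbounded cyclic letter $b\ne a$. Let $\gamma$ be a closed path at $b$ of length $d\le k$. For some $r<d$, the non-decreasing sequence $(\ell_{r+jd}(b))_j$ is unbounded. By Lemma~\ref{lem:rec}, it is positive for $j\ge k-1$. Take $h\equiv r\pmod d$ with $n\le h<n+k$. The paths $\alpha_b$ and $\alpha_b\gamma$ give two disjoint occurrences of the non-empty word $\theta_h(b)$ inside $x[U_n,U_{n+3k})$. By (2), their distance is a multiple of $p$.
\end{proof}

\begin{definition}
Whether or not $x$ is ultimately periodic, let $p$ now denote the least period of the finite word $x[U_N,U_H)$, which is non-empty by Lemma~\ref{lem:rec}. The \emph{candidate} is the word $\xi\in B^\Z$ of period $p$ that agrees with $x$ on $[U_N,U_H)$. A \emph{defect} is a position $j\ge U_N$ such that $x_j\ne\xi_j$.
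\end{definition}

The least period of $\xi$ is $p$. Both $p$ and a straight-line program for a period word of $\xi$ are computable in polynomial time.

\begin{corollary}\label{cor:cand}
The word $x$ is ultimately periodic if and only if there is no defect. In that case its least eventual period is $p$, and $p\le P$.
\end{corollary}

\begin{proof}
If $x$ is ultimately periodic, Lemma~\ref{lem:pre} shows that $x[U_N,U_H)$ lies in the periodic part and contains at least two periods. By (F1), $p$ is the least eventual period of $x$. The converse is clear.
\end{proof}

\section{Cases decidable in polynomial time}\label{sec5}

\subsection{Linear numeration systems}

Take the presentation associated with a linear numeration system and a set $X$.

\begin{prop}\label{prop:lin}
If there is no defect below $U_{H+k+k^3}$, then there is no defect.
\end{prop}

\begin{proof}
For a digit word $v$, let $q(v)=a$ if $v\in0^*$. Otherwise, let $q(v)$ be the state reached by $v$ once its leading zeroes are removed. For a digit $d$, the letter $q(vd)$ depends only on $q(v)$ and $d$.

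The number $\ell_H(q(v))$ counts the words $z$ of length $H$ such that $vz$ is greedy. These are the greedy words of length $H$ whose value is below some threshold. So $\ell_H(q(v))\le U_H$, and $\theta_H(q(v))$ occurs in $x$ at position $\val(v0^H)$. Call a state $q$ \emph{full} if $\ell_H(q)=U_H$. Since $p\le U_H$, fact (F2) applies to $\theta_H(q)$ when $q$ is full.

Call $v\notin0^*$ \emph{good} if $\theta_H(q(v))$ occurs in $\xi$ at position $\val(v0^H)$. By hypothesis, all such words of length at most $k+k^3$ are good. We must show that all of them are.

\emph{Step 1: the class of $U_{H+j}$ modulo $p$ depends only on $r_j=q(10^j)$.} Let $j_1$ and $m$ be the least preperiod and period of the sequence $(r_j)_j$. As $r_j$ determines $r_{j+1}$, we have $j_1+m\le k$, and it suffices to prove that
\begin{equation}\label{eq:Uper}
U_{H+j+m}\equiv U_{H+j}\pmod p\qquad(j\ge j_1).
\end{equation}
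By the definition of greediness,
\begin{equation}\label{eq:min}
\ell_H(r_j)=\min\{U_H,\;U_{H+j+1}-U_{H+j}\}.
\end{equation}
The differences of $U$ are unbounded, so $r_i$ is full for some $i\ge j_1$.

Let $j_1\le j<j_1+k$, and let $i\ge j$ be least such that $r_i$ is full. Then $i<j+m$. The words $10^i$ and $10^{i+m}$ have length at most $3k$, so they are good. They lead to the same full state, hence $U_{H+i}\equiv U_{H+i+m}\pmod p$. The states $r_j,\ldots,r_{i-1}$ are not full, so \eqref{eq:min} gives
\[
U_{H+i}-U_{H+j}=U_{H+i+m}-U_{H+j+m}.
\]
Thus \eqref{eq:Uper} holds for $k$ consecutive values of $j$, and Lemma~\ref{lem:rec} extends it to all $j\ge j_1$. In particular, every word of $0^*10^*$ is good.

\emph{Step 2.} Suppose that some word is not good, and take such a word $v$ with the least digit sum. This sum is at least $2$. Write $v=v'd\,0^j$ with $d\ne0$, and let $v^-=v'(d-1)0^j$. Then $v^-\notin0^*$, and $v^-$ is good.

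As $v$ is not good, $\theta_H(q(v))\ne\varepsilon$, so $vz$ is greedy for some $z$ of length $H$. Every greedy $z'$ of length $H$ satisfies $\val(z')<U_H\le U_{H+j}$. Hence $v^-z'$ is greedy as well. So $q(v^-)$ is full.

Choose $w'$ of length less than $k$ with $q(w')=q(v')$. The triple
\[
\bigl(q(w'(d-1)0^i),\ q(w'd\,0^i),\ r_i\bigr)
\]
determines its successor as $i$ increases. So its value at $i=j$ is also taken at some $i<k^3$. For this $i$, put $w=w'd\,0^i$ and $w^-=w'(d-1)0^i$. These words are not in $0^*$ and have length at most $k+k^3$, so they are good.

The good words $v^-$ and $w^-$ lead to the same full state. Hence $\val(v^-0^H)\equiv\val(w^-0^H)\pmod p$. Adding the congruence $U_{H+j}\equiv U_{H+i}$ of Step~1 gives $\val(v0^H)\equiv\val(w0^H)\pmod p$. Since $q(v)=q(w)$ and $w$ is good, $v$ is good. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
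If $u$ is bounded, answer yes. Otherwise, compute $p$ and test whether the compressed word $x[U_N,U_{H+k+k^3})$ has period $p$. This takes polynomial time. It is correct by Corollary~\ref{cor:cand} and Proposition~\ref{prop:lin}.
\end{proof}

\subsection{Steady presentations}

A presentation is \emph{steady} if, for each letter $c$, the sequence $(\ell_n(c))_n$ either tends to infinity or is eventually constant.

\begin{theorem}\label{thm:steady}
For steady presentations, Problem~\ref{pb2} is decidable in polynomial time.
\end{theorem}

\begin{proof}
Let $v$ be a bounded word and $n\ge2k$. In the factorization of Lemma~\ref{lem:bdd}, each factor has a length that is both periodic and eventually constant, hence constant. So $\theta_n(v)$ has a length independent of $n$, and the letter at any given position of $\theta_n(v)$ is a periodic function of $n$, with period at most $k$.

Let $y=\sigma^\omega(a)$, so that $x=\theta_N(y)$. The word $y$ contains infinitely many unbounded letters. Its gaps are exactly the descendants of the seeds, and only the first one begins with $a$. For $c\ne a$, put $\phi(c)=\pos_N(\alpha_c)$. Call a gap $cvc'$ with $c\neq a$ \emph{correct} if
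\[
\theta_N(cv)\text{ occurs in $\xi$ at position }\phi(c)\quad\text{and}\quad\phi(c)+\ell_N(cv)\equiv\phi(c')\pmod p.
\]
If $x$ is ultimately periodic, then all the gaps of $y$ after the first are correct, by Lemma~\ref{lem:pre}. Conversely, if they are all correct, then a suffix of $x$ is a suffix of $\xi$.

Fix a seed, and let $g_n$ be its $n$th descendant. For $n\ge k$, the pair of end letters of $g_n$ is periodic, with some period $d\le k^2$. Fix $n_0$ with $k\le n_0<k+d$, and write $g_{n_0+jd}=cv_jc'$. We claim that \emph{if these gaps are correct for $j\le2k+1$, then they are correct for all $j$.}

We have $v_{j+1}=t_d(c)\,\sigma^d(v_j)\,s_d(c')$. Let $\mathsf l_j$, $\mathsf m_j$, $\mathsf r_j$ be the images of $t_d(c)$, $v_0$, $s_d(c')$ under $\theta_{N+jd}$. Then
\[
W_j:=\theta_N(v_j)=\mathsf l_0\cdots\mathsf l_{j-1}\;\mathsf m_j\;\mathsf r_{j-1}\cdots\mathsf r_0.
\]
Correctness for $j=0$ and $j=1$ shows that $p$ divides $\Delta=|\mathsf l_0|+|\mathsf r_0|$. Let $\mathsf w_j$ be the prefix of length $\Delta$ of $\mathsf l_j\mathsf m_{j+1}\mathsf r_j$, and let $\phi_j=\phi(c)+\ell_N(c)+j|\mathsf l_0|$.

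For $j\le2k$, both $\mathsf m_j$ and $\mathsf l_j\mathsf m_{j+1}\mathsf r_j$ occur in $\xi$ at position $\phi_j$. In particular, so do $\mathsf l_j$ and $\mathsf w_j$. As $\Delta$ is a multiple of $p$, we obtain
\begin{equation}\label{eq:conj}
\mathsf l_j\mathsf m_{j+1}\mathsf r_j=\mathsf w_j\mathsf m_j,\qquad\mathsf w_j\mathsf l_j=\mathsf l_j\mathsf w_{j+1}\qquad(0\le j<2k).
\end{equation}
All the words here have lengths independent of $j$. So each position in these identities compares two sequences of letters, indexed by $j$, with periods at most $k$. By (F1), the identities \eqref{eq:conj} hold for all $j\ge0$. They give
\[
W_{j+1}=\mathsf l_0\cdots\mathsf l_{j-1}\,\mathsf w_j\mathsf m_j\,\mathsf r_{j-1}\cdots\mathsf r_0=\mathsf w_0W_j.
\]
The word $\mathsf w_0$ occurs in $\xi$ at position $\phi_0$, and its length is a multiple of $p$. The claim follows by induction.

It therefore suffices to check, for each seed, the descendants $g_n$ with $n\le k+k^2(2k+2)$ that do not begin with $a$. Their images under $\theta_N$ have straight-line programs of polynomial size.
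\end{proof}

\begin{corollary}\label{cor:poly}
The polynomial-time statements of Theorems~\ref{thm:B} and~\ref{thm:C} hold.
\end{corollary}

\begin{proof}
Fix a DFA with $k_0$ states for $L$, and let $D_0=k_0!$. In the presentation of Section~\ref{sec2}, replace $\sigma$ by $\sigma^{D_0}$. This preserves $x$ and multiplies the size by a constant. For $c\ne a$, the new $\ell_n(c)$ counts the words of length $D_0n$ accepted from some state of the fixed DFA.

Read these words in blocks of $D_0$ digits. Every state on a closed path then carries a loop, and every path of at least $k_0$ blocks visits such a state. Inserting a fixed loop at the first such visit is injective. So $\ell_n(c)$ is eventually non-decreasing, and the presentation is steady.

If $\sigma$ is non-erasing and $\tau$ is letter-to-letter, then $\ell_n(c)=|\sigma^n(c)|$ is non-decreasing. The presentation is again steady.

Finally, let $\sigma$ be arbitrary and $y=\sigma^\omega(a)$. Delete, from $y$ and from the images of $\sigma$, the letters that some power of $\sigma$ erases. This gives the fixed point $y'$ of a non-erasing morphism, and $y=\sigma^k(y')$. Each of $y$ and $y'$ is a morphic image of the other. So one is ultimately periodic if and only if the other is.
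\end{proof}

\section{The general case}\label{sec6}

\subsection{Short certificates}

We return to an arbitrary presentation. A proper path $\pi$ of length greater than $N$, ending at $c$, is \emph{faulty} if $\tau(c)$ does not occur in $\xi$ at position $\pos_0(\pi)$. There is a defect if and only if there is a faulty path. A path is \emph{plain} if it consists of at most $k+1$ powers of closed paths of length at most $k$, together with at most $N+4k$ further edges.

\begin{prop}\label{prop:plain}
Assume that $p\le P$. If there is a faulty path, then there is a plain one whose exponents are at most $P^{k+1}+N$.
\end{prop}

\begin{proof}
Call a letter \emph{branching} if its strongly connected component contains two distinct edges with the same origin. Every other component is a simple cycle or contains no edge. So a path with no branching inner vertex consists of at most $k$ powers of simple cycles and at most $k+1$ further edges.

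Suppose that no plain path is faulty. We prove the following statement by induction on $|\alpha|$: \emph{if $\alpha$ is a proper path ending at a branching letter $b$, and if $h\ge N$ and $\ell_h(b)>0$, then}
\begin{equation}\label{eq:anchor}
\pos_h(\alpha)\equiv\pos_h(\alpha_b)\pmod p.
\end{equation}

Let $\gamma$ be a closed path at $b$ of length $d\le k$. Write $h=h'+ed$ with $N\le h'<N+d$. We first show that $\ell_{h'}(b)\ge p$. Along the class of $h$ modulo $d$, the sequence $\ell_n(b)$ is non-decreasing and not identically zero. By Lemma~\ref{lem:rec}, $\ell_{h_1}(b)>0$ for some $h_1<k^2$ in this class. Since $b$ is branching, there are closed paths $\gamma_1,\gamma_2$ at $b$, of length less than $2k$, neither of which is a prefix of the other. The paths $\gamma_1\gamma_2$ and $\gamma_2\gamma_1$ are distinct and have the same length $d'\le4k$. Hence $\ell_{h_1+jdd'}(b)\ge2^j$. For $j=k^{\mathsf c}$ we have $h_1+jdd'\le N$, so $\ell_{h'}(b)\ge P\ge p$.

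Now write $\alpha=\alpha'\beta$, where $\alpha'$ is the longest strict prefix of $\alpha$ ending at a branching letter $b'$. If there is none, take both $\alpha'$ and $\alpha_{b'}$ to be empty. Otherwise $\ell_{h+|\beta|}(b')\ge\ell_h(b)>0$, and the induction hypothesis applies to $\alpha'$. In both cases
\[
\pos_h(\alpha)\equiv\pos_h(\alpha_{b'}\beta)\pmod p.
\]
For every path $\delta$ of length $h'$ from $b$, the paths $\alpha_{b'}\beta\gamma^e\delta$ and $\alpha_b\gamma^e\delta$ are proper, plain and longer than $N$. They are not faulty. So $\theta_{h'}(b)$ occurs in $\xi$ at both positions
\[
\pos_h(\alpha_{b'}\beta)+\pos_{h'}(\gamma^e)\quad\text{and}\quad\pos_h(\alpha_b)+\pos_{h'}(\gamma^e).
\]
By (F2), these are congruent modulo $p$. This proves \eqref{eq:anchor}.

Let $\pi$ be a faulty path. Write $\pi=\alpha\beta\delta$, where $|\delta|=N$ and $\alpha$ is the longest prefix of $\alpha\beta$ ending at a branching letter $b$. Such a prefix exists, since otherwise $\pi$ would be plain. The last letter of $\pi$ has a non-empty image under $\tau$, so $\ell_{|\beta\delta|}(b)>0$. By \eqref{eq:anchor}, the plain path $\alpha_b\beta\delta$ is faulty, a contradiction.

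So some plain path is faulty. Let $T\le p^k$ be as in Lemma~\ref{lem:rec}. If an exponent exceeds $pT+N$, remove the first $pT$ copies of the corresponding closed path. By Lemma~\ref{lem:rec}(3), the path remains faulty. Repeating this gives the stated bound.
\end{proof}

\begin{corollary}\label{cor:conp}
Problems~\ref{pb} and~\ref{pb2} are in coNP.
\end{corollary}

\begin{proof}
The cases where $u$ is bounded or $p>P$ are settled in polynomial time. In the remaining case, a plain faulty path with its exponents written in binary is a certificate of polynomial size that $x$ is not ultimately periodic.

To check it, note that for a path with labels $v_1,\ldots,v_n$ we have $\pos_0(\pi)=\ell_0\bigl(\sigma^{n-1}(v_1)\cdots\sigma(v_{n-1})v_n\bigr)$. Appending an edge acts on the vector of letter counts of this word by an affine map. So $\pos_0(\pi)$ can be computed modulo $p$ by repeated squaring. It remains to read at most $k$ letters of $\xi$.
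\end{proof}

\subsection{Hardness}

We need a short expression that evaluates to a fixed word unless $m$ bits are all equal to $1$, and in which each symbol depends on only one bit. In a group, nested commutators do this, as in Barrington's theorem \cite{Bar}. The following construction achieves it without inverses.

Define binary words by $Z_0=0$, $Z'_0=1$ and
\[
Z_{i+1}=Z_i^{2i}\,Z'_i\,Z_i^{2i+1},\qquad Z'_{i+1}=Z_i^{2i+1}\,Z'_i\,Z_i^{2i}.
\]
By induction, $Z_i$ and $Z'_i$ are distinct and have the same length. Given $y_1,\ldots,y_m\in\{0,1\}$, put $E_{0,0}=1$. For $0\le i<m$ and $0\le j\le i+1$, put
\begin{equation}\label{eq:E}
E_{i+1,j}=\prod_{l=1}^iZ_i^{2y_l}\;\cdot\prod_{r=i,i-1,\ldots,0}\bigl(Z_i^{g_r}\,E_{i,r}\,Z_i^{1-g_r}\bigr)\;\cdot\;\prod_{l=1}^iZ_i^{2(1-y_l)},
\end{equation}
where $g_r=1$ if $r+y_{i+1}=j$, and $g_r=0$ otherwise.

\begin{lemma}\label{lem:gadget}
We have $E_{i,j}=Z'_i$ if $y_1+\cdots+y_i=j$, and $E_{i,j}=Z_i$ otherwise.
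\end{lemma}

\begin{proof}
This is clear for $i=0$. Assume it for $i$, and let $S=y_1+\cdots+y_i$. In the middle product of \eqref{eq:E}, each factor with $r\ne S$ equals $Z_i^2$. Hence
\[
E_{i+1,j}=Z_i^{2S}\,Z_i^{2(i-S)}\,\bigl(Z_i^{g_S}Z'_iZ_i^{1-g_S}\bigr)\,Z_i^{2S}\,Z_i^{2(i-S)}=Z_i^{2i+g_S}\,Z'_i\,Z_i^{2i+1-g_S}.
\]
Finally, $g_S=1$ exactly when $S+y_{i+1}=j$.
\end{proof}

Each $g_r$ is one of $0$, $y_{i+1}$ and $1-y_{i+1}$. The word $Z_i^{y_l}$ is obtained from the recursive definition of $Z_i$ by replacing each letter $d\in\{0,1\}$ by $d^{\,y_l}$, and similarly for $Z_i^{1-y_l}$. So $E_{m,m}$ and $Z_m$ are produced by an acyclic grammar of size $O(m^3)$, independent of the bits, whose terminals are
\begin{equation}\label{eq:term}
d,\qquad d^{\,y_l},\qquad d^{\,1-y_l}\qquad(d\in\{0,1\},\ 1\le l\le m).
\end{equation}

\begin{theorem}\label{thm:hard}
Problem~\ref{pb} is coNP-hard for abstract numeration systems over two digits with linearly many words of each length.
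\end{theorem}

\begin{proof}
Let $\mathcal F$ be a formula in $3$-CNF with $m$ clauses. Following Stockmeyer and Meyer \cite{SM}, let $n\in\N$ encode the assignment in which the $i$th variable is true if and only if the $i$th prime divides $n$. Each assignment is encoded by infinitely many $n$. Let $y_l(n)$ be the truth value of the $l$th clause. It is periodic in $n$, and it has a period that is a product of at most three of these primes, hence of polynomial size. Let $E(n)$ be the value of $E_{m,m}$ for these bits. By Lemma~\ref{lem:gadget}, $E(n)=Z'_m$ if $n$ satisfies $\mathcal F$, and $E(n)=Z_m$ otherwise.

Split the rules of the grammar and add unary rules, so that each right-hand side has one or two symbols and all derivation paths from $E_{m,m}$ and $Z_m$ to terminals have the same length $\Delta$. The size remains polynomial. Let $\sigma$ act on the non-terminals by the rules, and let $\tau$ erase them.

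Each terminal in \eqref{eq:term} is now a function of $n$ with values in $\{0,1,\varepsilon\}$, of some period $r$. Replace it by the letter $c_0$ of a new cycle $c_0,\ldots,c_{r-1}$, where $\sigma(c_i)=c_{i+1\bmod r}$ and $\tau(c_i)$ is its value at $i$. Let $e$ and $z$ be the non-terminals for $E_{m,m}$ and $Z_m$. Their images under $\theta_n$ are empty for $n<\Delta$, and
\[
\theta_{n+\Delta}(e)=E(n),\qquad\theta_{n+\Delta}(z)=Z_m\qquad(n\ge0).
\]
Add letters $g$ and $q_0$, both erased by $\tau$, with $\sigma(g)=gz$ and $\sigma(q_0)=eg$. Then $\theta_n(q_0)=\varepsilon$ for $n\le\Delta$, and $\theta_{n+\Delta+1}(q_0)=E(n)Z_m^n$ for $n\ge0$.

View the letters as the states of a DFA with initial state $q_0$. From a state $c$, the digits $0$ and $1$ lead to the first and second letters of $\sigma(c)$, when these exist. The states with $\tau(c)\ne\varepsilon$ accept a language $L$, and those with $\tau(c)=1$ accept a subset $\rep(X)$ of $L$. The language $L$ has $(n+1)|Z_m|$ words of length $n+\Delta+1$, and the characteristic sequence of $X$ is
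\[
\prod_{n\ge0}E(n)\,Z_m^n.
\]

If $\mathcal F$ is unsatisfiable, this word is $Z_m^\omega$. Otherwise, cut it into blocks of length $|Z_m|$. The resulting sequence contains $Z'_m$ infinitely often, and it contains arbitrarily long runs of $Z_m$. So it is not ultimately periodic, and neither is $X$.
\end{proof}

Section~\ref{sec2} reduces Problem~\ref{pb} to Problem~\ref{pb2} in polynomial time. Theorems~\ref{thm:B} and~\ref{thm:C} thus follow from Corollaries~\ref{cor:poly} and~\ref{cor:conp} and Theorem~\ref{thm:hard}.

\section{Concluding remarks}

An exponential bound in Theorem~\ref{thm:period} cannot be avoided, since the multiples of $2^n$ are recognized in base $2$ with $O(n)$ states. We have not tried to optimize the constant $\mathsf c$, and the degrees of our running times are large. It remains open whether the quasi-linear complexity known for integer bases \cite{MS,BMMR} can be reached for every fixed linear numeration system.

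Lemma~\ref{lem:gadget} also has a consequence outside numeration. A system of word equations is \emph{independent} if it is not equivalent to any of its proper subsystems. The largest such systems over free monoids that we know from the literature have $\Theta(n^4)$ equations in $n$ unknowns \cite{KP}.

\begin{prop}
For every $m\ge1$, there is an independent system of $2^m$ constant-free word equations in $4m$ unknowns.
\end{prop}

\begin{proof}
Regard the symbols $d^{\,y_l}$ and $d^{\,1-y_l}$ of \eqref{eq:term} as unknowns, and replace each constant $d$ by the product $d^{\,y_1}d^{\,1-y_1}$. For $t\in\{0,1\}^m$, take the equation $E_{m,m}=Z_m$ and exchange $y_l$ with $1-y_l$ whenever $t_l=0$. Each $y\in\{0,1\}^m$ assigns words to the unknowns. By Lemma~\ref{lem:gadget}, this assignment solves all the equations except the one indexed by $t=y$.
\end{proof}

\end{document}
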